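\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\title{The Integrability Problem for Continuous Preferences Has No Borel Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Pref}{\mathscr{P}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\stp}[2]{\medskip\noindent{\bf Step #1. #2}}

\begin{document}
\maketitle

\begin{abstract}
Integrability theory asks whether a consumer's demand comes from a continuous preference, whether that preference is unique, and how to compute it. Under Lipschitz assumptions, all three questions have simple answers. We determine what happens when demand, or the field of subjective values, is only continuous. For any number $n\ge 2$ of commodities, existence is a complete analytic property. Hence no countable list of axioms of the revealed preference type characterizes the maximization of a continuous utility function. Uniqueness is a complete coanalytic property. Even among consumers whose preference is unique, the map from demand to preference is not Borel, so the preference is identified but has no consistent estimator. These results already hold for everywhere differentiable demand functions that satisfy the strong axiom, have a continuous, symmetric and negative semi-definite Slutsky matrix, and are locally H\"older continuous of every exponent below one. A hierarchy of Ville axioms indexed by the countable ordinals does give a characterization, and we show that it cannot be truncated.
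\end{abstract}

\section{Introduction}
The consumer of economic textbooks maximizes a continuous utility function. What can be observed is the demand function $f$, or its inverse, the field $g$ of subjective values that the consumer attaches to commodities. Since Antonelli (1886), integrability theory has tried to pass from the observable to the unobservable, and it has been organized around three questions. Which restrictions on behavior are equivalent to the existence of a preference? When does behavior determine the preference? If it does, how can the preference be calculated?

Hosoya (2024a) answers all three when $g$ is locally Lipschitz. A continuous preference exists if and only if $g$ satisfies the weak weak axiom and Ville's axiom. It is then unique, it is found by solving a differential equation, and it depends continuously on $g$. Hosoya (2024b) gives a parallel theory for locally Lipschitz $f$. The Lipschitz condition, however, is not a consequence of utility maximization. Hosoya regards continuity as the most natural assumption, and gives it up because Mas-Colell (1977) found a continuous demand function generated by two different continuous preferences.

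That example shows that the known answers must be modified. It leaves open whether modified answers exist. One could still hope for an additional axiom that characterizes existence, for a checkable necessary and sufficient condition for uniqueness, and for a formula that returns the preference whenever there is only one. We prove that none of the three problems has a Borel solution, and we find the exact complexity of the first two.

First, the set of consumers who maximize a continuous utility function is {\bf complete analytic} (Theorem \ref{T2}). The weak axiom, the strong axiom, Ville's axiom and the Slutsky conditions all have the same logical form: each says that a certain kind of violation does not occur. We show that countably many axioms of this form never suffice, even if a violation may be an infinite object, such as a curve or a sequence of trades (Corollary \ref{C1}).

Second, the set of consumers who have exactly one continuous preference is {\bf complete coanalytic} (Theorem \ref{T3}). Thus no Borel condition is necessary and sufficient for recoverability.

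Third, on this set {\bf the map from demand to preference is not Borel}, and neither is the ranking of one fixed pair of consumption vectors (Theorem \ref{T4}). An estimator is a sequence of measurable functions of the data, and limits of such sequences are Borel. Hence there is no consistent estimator on the class of consumers whose preference is identified (Corollary \ref{C2}).

These conclusions do not come from corner solutions or kinks. They hold with two commodities as well as with many, and for differentiable, invertible demand functions that pass the Slutsky and revealed preference tests. We can also impose any modulus of continuity that violates Osgood's condition, for instance $r\log^2r$. No other modulus is possible (Proposition \ref{P1}).

The three questions do have answers if transfinite induction is allowed. Closing the revealed relation alternately under limits and under transitivity produces one Ville axiom for each countable ordinal, and this process decides existence and uniqueness and constructs the preference (Theorem \ref{T1}). This is a short consequence of a theorem of Levin (1983). Our main results show that the transfinite process cannot be avoided.

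Section 2 contains the definitions and Section 3 the results. Section 4 compares them with earlier work, and Section 5 concludes. The proofs are collected in Section 6.

\section{Notation and Definitions}
Fix $n\ge2$ and let $\Omega=\R^n_{++}$ be the consumption set. A {\bf preference} is a complete and transitive relation $\succsim$ that is closed in $\Omega^2$. By Debreu (1954), these are the relations represented by continuous functions $u:\Omega\to\R$. For $p\in\R^n_+\setminus\{0\}$ and $m>0$, we write $f^{\succsim}(p,m)$, or $f^u(p,m)$, for the set of best elements of $\{x\in\Omega\mid p\cdot x\le m\}$. Let $\Pref$ be the space of all closed subsets of $\Omega^2$ with the topology of closed convergence. It is compact and metrizable.

Let $\G$ be the set of continuous $g:\Omega\to\R^n_+$ such that $g(x)\cdot x=1$ for all $x$. Only the ratios $g_i/g_j$ matter, so this is just a normalization. The demand associated with $g$ is
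\[f^g(p,m)=\{x\in\Omega\mid g(x)=p/m\}.\]
A preference {\bf rationalizes} $g$ if $f^{\succsim}=f^g$. A {\bf utility function of $g$} is a continuous $u$ with $f^u=f^g$. The {\bf weak weak axiom} requires that $g(x)\cdot x'<1$ imply $g(x')\cdot x>1$.

Let $\F$ be the set of continuous $f:\R^n_{++}\times\R_{++}\to\Omega$ that are homogeneous of degree zero and satisfy $p\cdot f(p,m)=m$. A preference {\bf rationalizes} $f$ if $f^{\succsim}(p,m)=\{f(p,m)\}$ on the domain of $f$. The {\bf strong axiom} requires that the relation ``$x=f(p,m)$, $x'\ne x$ and $p\cdot x'\le m$ for some $(p,m)$'' have no cycle.

With the topology of compact convergence, $\G$ and $\F$ are {\bf Polish}, that is, separable and completely metrizable. We write $\G_{\exists},\F_{\exists}$ for the sets of elements rationalized by at least one preference, and $\G_1,\F_1$ for those rationalized by exactly one.

A subset of a Polish space is {\bf analytic} if it is the projection of a Borel subset of a product with another Polish space. It is {\bf coanalytic} if its complement is analytic. Let $\Can=\{0,1\}^{\mathbb N}$. An analytic set is {\bf complete analytic} if every analytic subset of $\Can$ is its preimage under some continuous map. Such a set is not coanalytic, and hence not Borel. {\bf Complete coanalytic} sets are defined in the same way, and they are not analytic.

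A {\bf modulus} is a continuous, concave and nondecreasing function $\omega:\R_+\to\R_+$ that vanishes exactly at $0$. It is {\bf Osgood} if $\int_0^1dr/\omega(r)=\infty$. A map $h$ is {\bf $\omega$-continuous} if, on each compact set, $\|h(x)-h(x')\|\le L\omega(\|x-x'\|)$ for some $L$. The Lipschitz modulus is Osgood. A modulus equal to $r\log^2r$ near $0$ is not, although it implies local H\"older continuity of every exponent below one.

Given $\omega$, we call $g\in\G$ {\bf regular} if the following hold.
\begin{enumerate}[(R1)]
\item $g$ is a homeomorphism of $\Omega$ onto $\R^n_{++}$, so that $f^g\in\F$.
\item Both $g$ and $f^g$ are everywhere differentiable and $\omega$-continuous.
\item The Slutsky matrix $D_pf+(D_mf)f^T$ of $f=f^g$ is continuous, and at every point it is symmetric and negative semi-definite of rank $n-1$.
\item $f^g$ satisfies the strong axiom.
\end{enumerate}
Under (R1), $g$ and $f^g$ are rationalized by the same preferences; this follows from Lemma \ref{L1} below. A {\bf regular family} is a family $(g_z)_{z\in\Can}$ of regular elements of $\G$ such that $g_z$ and $f^{g_z}$ are continuous in $z$.

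\section{Main Results}
\subsection{Transfinite Ville Axioms}
Let $g\in\G$. A $C^1$ arc $c:[0,1]\to\Omega$ is {\bf improving} if $g(c(r))\cdot\dot c(r)>0$ for all $r$. Write $xIx'$ if a nonempty finite chain of improving arcs leads from $x'$ to $x$. Let $R_0$ be the union of $I$ and the diagonal. For an ordinal $\alpha>0$, let $R_\alpha$ be the transitive hull of the closure of $\bigcup_{\beta<\alpha}R_\beta$ in $\Omega^2$. Consider the axiom
\[(V_\alpha)\qquad\text{there are no $x,x'\in\Omega$ such that $xIx'$ and $x'R_\alpha x$.}\]
Thus $(V_0)$ excludes closed improving paths, which is the axiom of Ville (1946).\footnote{We require the strict inequality also for the one-sided derivatives at corners.} The axioms become stronger as $\alpha$ grows.

\begin{thm}\label{T1}
Let $g\in\G$. From some countable ordinal on, $R_\alpha$ is equal to a fixed closed relation $R_\infty$. Moreover, the following hold.
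\begin{enumerate}[I)]
\item $g\in\G_\exists$ if and only if $g$ satisfies the weak weak axiom and $(V_\alpha)$ for every countable ordinal $\alpha$.
\item If $g\in\G_\exists$, then $R_\infty$ is the intersection of all preferences that rationalize $g$. In this case, $g\in\G_1$ if and only if $R_\infty$ is complete.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks on Theorem \ref{T1}}. Each stage draws the conclusions that continuity and transitivity permit from the comparisons already known. By Hosoya (2024a), no axiom beyond $(V_0)$ is needed when $g$ is locally Lipschitz. The issue is whether uncountably many are needed in general, or whether they only reflect a poor choice of axioms.

\subsection{Existence of a Preference}
In Subsections 3.2--3.4, regularity refers to an arbitrary fixed modulus $\omega$ that is not Osgood.

\begin{thm}\label{T2}
The sets $\G_\exists$ and $\F_\exists$ are complete analytic. More precisely, they are analytic, and for every analytic $A\subset\Can$ there is a regular family such that $g_z\in\G_\exists$ if and only if $z\in A$.
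\end{thm}

A {\bf refutable axiom} is given by a Polish space $X$ and a Borel set $N\subset\G\times X$. The field $g$ satisfies it if there is no $\xi\in X$ with $(g,\xi)\in N$. We think of $\xi$ as a violation. It may be a point at which a matrix is asymmetric, a revealed preference cycle, a Ville curve, an infinite sequence of trades, or a probability measure on such objects. Every Borel condition is a refutable axiom. The same definition applies to $\F$.

\begin{cor}\label{C1}
Take countably many refutable axioms, each satisfied by every element of $\G_\exists$ (respectively, $\F_\exists$). Then there is a regular $g\notin\G_\exists$ such that $g$ (respectively, $f^g$) satisfies all of them. In particular, for every countable ordinal $\alpha$, some regular $g$ satisfies the weak weak axiom and $(V_\alpha)$ but has no utility function.
\end{cor}

\noindent{\bf Remarks on Theorem \ref{T2}}. The definition of rationalizability asserts that some function exists. Theorem \ref{T2} says that this quantifier cannot be eliminated. It can of course be traded for another one, such as the existence of a suitable expenditure function.

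Continuity of the preference is essential here. Regular consumers satisfy the strong axiom, so each of them maximizes some complete and transitive relation (Richter, 1966). On the other hand, the choice of an open consumption set is harmless. Every preference that rationalizes one of our consumers is monotone and strictly convex, and it extends continuously to $\R^n_+$ without changing demand; see the remark after Lemma \ref{L5}.

\subsection{Uniqueness of the Preference}
\begin{thm}\label{T3}
The sets $\G_1$ and $\F_1$ are complete coanalytic. More precisely, they are coanalytic, and for every coanalytic $A\subset\Can$ there is a regular family in $\G_\exists$ such that $g_z\in\G_1$ if and only if $z\in A$.
\end{thm}

\noindent{\bf Remarks on Theorem \ref{T3}}. All members of this family are rationalizable, so the difficulty is not inherited from Theorem \ref{T2}. The usual sufficient conditions for uniqueness either bound the variation of demand or assert the existence of a well-behaved utility function. Both kinds define analytic sets. By Theorem \ref{T3}, every analytic sufficient condition misses a regular consumer whose preference is unique.

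\subsection{Recovery of the Preference}
For $g\in\G_1$, let $\succsim^g$ be its preference. We now grant the observer the knowledge that $g\in\G_1$.

\begin{thm}\label{T4}
There are $x^*,x^{**}\in\Omega$ with the following property. For every Borel set $B\subset\Can$, there is a regular family in $\G_1$ such that
\[x^*\succ^{g_z}x^{**}\ \text{ if }z\in B,\qquad x^{**}\succ^{g_z}x^*\ \text{ if }z\notin B.\]
Consequently, no Borel condition on $g$ or on $f^g$ separates the regular $g\in\G_1$ with $x^*\succ^gx^{**}$ from those with $x^{**}\succ^gx^*$. No Borel map from $\G$ or $\F$ to $\Pref$ returns $\succsim^g$ for all regular $g\in\G_1$.
\end{thm}

An {\bf estimator} consists of a probability space $\Xi$ and jointly measurable maps $T_k:\F\times\Xi\to\Pref$, $k\in\mathbb N$. Here $T_k(f,\xi)$ is the estimate from the $k$-th sample when demand is $f$ and chance selects $\xi$. This covers random or adaptively chosen budgets and measurement error. It even allows the observer to see all of $f$.

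\begin{cor}\label{C2}
There is no estimator such that $T_k(f^g,\cdot)$ converges in probability to $\succsim^g$ for every regular $g\in\G_1$.
\end{cor}

\noindent{\bf Remarks on Theorem \ref{T4}}. Corollary \ref{C2} concerns pointwise consistency, with no requirement of uniformity or speed. It also does not help to iterate limits, since pointwise limits of sequences of Borel maps are Borel. The formula $\succsim^g=R_\infty$ escapes the theorem because its number of stages, although countable for each consumer, is not bounded in advance.

\subsection{Evaluation of the Assumption on the Modulus}
\begin{prop}\label{P1}
Let $\omega$ be an Osgood modulus, and let $\G_\omega$ be the set of $\omega$-continuous $g\in\G$. Then $\G_\exists\cap\G_\omega=\G_1\cap\G_\omega$, this set is Borel, and $g\mapsto\succsim^g$ is a Borel map on it.
\end{prop}

Thus, in each of Theorems \ref{T2}--\ref{T4}, the assertion on regular families holds if and only if $\omega$ is not Osgood.

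\section{Comparison with Related Literature}
Hurwicz and Uzawa (1971) integrated differentiable demand functions with a symmetric and negative semi-definite Slutsky matrix, under a bound on the income derivative. Hosoya (2024a, 2024b) treated locally Lipschitz $g$ and $f$. Uniqueness under Lipschitz conditions in income is studied by Mas-Colell (1977) and Hosoya (2020). Our regular consumers meet the differentiability and Slutsky requirements of Hurwicz and Uzawa, and what they may lack is the bound.

Without such bounds, the available existence theorems deliver less than continuity. Richter (1966) obtains a complete and transitive relation, and Hurwicz and Richter (1971) and Mas-Colell (1978) obtain semicontinuous preferences. For arbitrary data sets, Reny (2015) obtains a quasi-concave utility function. De Pascale and Pegon (2026) obtain an upper semicontinuous quasi-concave one, under a weaker notion of rationalization. It is well known that acyclicity does not give continuity. Theorem \ref{T2} shows that no countable set of further refutable axioms closes the gap exactly.

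We claim little novelty for Theorem \ref{T1}. The alternation of the two closures goes back to the prolongations of Auslander (1964). Minguzzi (2010) applied Levin's theorem to the analogous relation in spacetime. Nishimura, Ok and Quah (2016) gave a version of Richter's theorem for continuous utility functions in abstract choice environments. What is new is that the hierarchy neither collapses nor can be replaced by countably many other refutable axioms.

The closest predecessors of our constructions are the example of Mas-Colell (1977) and the H\"older vector field of Bonatti and Franks (2004), which is tangent to many foliations. Bonatti and Franks pass from one foliation to another by adding a Cantor function. We use this idea in Lemma \ref{L6}, together with the fact that a compact set carries an atomless probability measure exactly when it is uncountable. Flattening a structure near its singular set and splitting a diffeomorphism into pieces with small supports are standard devices in smooth dynamics.

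Theorem \ref{T4} is modeled on the theorem of Dougherty and Kechris (1991) that antidifferentiation is not a Borel operation. Their integrands are discontinuous, whereas our data are continuous and even differentiable, and our proof does not use their result. Andretta and Marcone (1997) showed that uniqueness and global existence for a scalar Cauchy problem with continuous right-hand side are Borel properties of low rank. With two commodities, a single indifference curve solves such a problem. The complexity that we find arises from fitting the curves together.

Mas-Colell (1978) and Hosoya (2024b) give convergence results for preferences inferred from demand under Lipschitz assumptions. Chambers, Echenique and Lambert (2021) give consistency results for binary choice data. Corollary \ref{C2} shows that, with demand data, identification alone cannot take the place of a regularity assumption.

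\section{Conclusion}
For continuous consumers, existence of a continuous preference is a complete analytic property, uniqueness is a complete coanalytic property, and recovery is not a Borel operation. The three questions are settled by a transfinite induction whose length has no countable bound. Lipschitz conditions in integrability theory are therefore more than a convenience for solving differential equations. Some restriction on the class of consumers is necessary before utility maximization can be axiomatized in the usual way, or the preference consistently estimated.

\section{Proofs}
\subsection{Mathematical Preliminary}
Smooth means $C^\infty$, and null refers to Lebesgue measure on $\R$. The first fact is due to Levin (1983); see also Minguzzi (2012).

\begin{fact}\label{F1}
Let $R$ be a closed, reflexive and transitive relation on $\Omega$. Let $\mathcal U$ be the set of continuous $u:\Omega\to\R$ such that $xRx'$ implies $u(x)\ge u(x')$, with strict inequality unless $x'Rx$. Then $\mathcal U\ne\emptyset$, and $xRx'$ if and only if $u(x)\ge u(x')$ for all $u\in\mathcal U$.
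\end{fact}

For the next three facts, see Sections 10, 14, 15, 18, 22 and 27 of Kechris (1995). All spaces in them are Polish.

\begin{fact}\label{F2}
The analytic sets are closed under countable unions and intersections, and under Borel images and preimages. Some analytic subset of $\Can$ is not coanalytic. If $N\subset X\times X'$ is Borel, then the set of $x\in X$ whose section $N_x$ has exactly one point is coanalytic. If every section has at most one point, then $N$ is the graph of a Borel map on a Borel set.
\end{fact}

\begin{fact}[Hurewicz]\label{F3}
Let $E$ be a Cantor set and let $\mathscr K(E)$ be the compact space of its nonempty compact subsets, with the Hausdorff metric. The uncountable sets form a complete analytic subset of $\mathscr K(E)$.
\end{fact}

\begin{fact}\label{F4}
A class of subsets of $\Can$ that contains the clopen sets and is closed under complements and countable disjoint unions contains all Borel sets. The Borel hierarchy of $\Can$ does not collapse, so no Borel set has every Borel subset of $\Can$ as a continuous preimage.
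\end{fact}

\begin{fact}[Sard]\label{F5}
The set of critical values of a smooth function $\R^2\to\R$ is null.
\end{fact}

\begin{fact}\label{F6}
A continuous function $\R\to\R$ that is locally constant outside a countable set has countable range, and is therefore constant.
\end{fact}

We also use that a modulus is subadditive, satisfies $\lambda\omega(r)\le\omega(\lambda r)$ for $\lambda\in[0,1]$, and dominates a positive multiple of $r$ on bounded intervals.

\subsection{Proof of Fundamental Lemmas}
\begin{lem}\label{L1}
For $g\in\G$ and continuous $u:\Omega\to\R$, the following are equivalent.
\begin{enumerate}[1)]
\item $f^u=f^g$.
\item $g(x)\cdot x'<1$ implies $u(x')<u(x)$.
\item $g$ satisfies the weak weak axiom, and $xIx'$ implies $u(x)>u(x')$.
\end{enumerate}
\end{lem}

\begin{proof}
If $g(x)\cdot x'<1$, then at the budget $(g(x),1)$ the vector $x$ belongs to $f^g$, while $x'$ is affordable and does not. Thus 1) implies 2).

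Assume 2). By continuity, $g(x)\cdot x'\le1$ implies $u(x')\le u(x)$. This gives $f^g\subset f^u$ and, together with 2), the weak weak axiom. Let $p\cdot x\le m$ and $x\notin f^g(p,m)$. Either $p\cdot x<m$ or $g(x)$ is not proportional to $p$. In both cases there is $v$ with $g(x)\cdot v>0$ such that $x+rv$ is affordable for small $r>0$. For small $r>0$ we have $g(x+rv)\cdot x=1-rg(x+rv)\cdot v<1$, so $u(x+rv)>u(x)$. Hence 1) holds. Next, let $c$ be improving and $r_0>0$. For $r$ slightly below $r_0$ we have $g(c(r_0))\cdot c(r)<1$, so $u(c(r))<u(c(r_0))$. Thus $u\circ c$ attains its minimum only at $0$, and 3) holds.

Assume 3), and let $g(x)\cdot x'<1$. Every $x''\ne x$ on the segment from $x'$ to $x$ satisfies $g(x)\cdot x''<1$, and hence $g(x'')\cdot(x-x'')>0$. So this segment is an improving arc, and 2) holds.
\end{proof}

In particular, a utility function of $g$ is strictly increasing along rays from the origin.

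\begin{lem}\label{L2}
Let $u$ be a utility function of $g$, and let $c:[0,1]\to\Omega$ be a $C^1$ arc with $g(c)\cdot\dot c\equiv0$. If $g$ is $\omega$-continuous near the arc for an Osgood modulus $\omega$, then $u(c(0))=u(c(1))$.
\end{lem}

\begin{proof}
Let ${\bf 1}=(1,\dots,1)$. There are $\kappa,M>0$ such that $g(c\pm\eta{\bf 1})\cdot{\bf 1}\ge\kappa$ and $|g(c\pm\eta{\bf 1})\cdot\dot c|\le M\omega(\eta)$ for all small $\eta\ge0$. Let $\eta(r)$ solve $\dot\eta=(M+1)\omega(\eta)/\kappa$ with $\eta(0)=\varepsilon>0$. By Osgood's condition, $\eta\to0$ uniformly on $[0,1]$ as $\varepsilon\to0$. For small $\varepsilon$, the arc $c+\eta{\bf 1}$ and the reverse of $c-\eta{\bf 1}$ are improving. Apply Lemma \ref{L1} and let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{L3}
The set of $(g,\succsim)\in\G\times\Pref$ such that $\succsim$ is a preference rationalizing $g$ is Borel, and likewise for $\F$. Hence $\G_\exists,\F_\exists$ are analytic and $\G_1,\F_1$ are coanalytic.
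\end{lem}

\begin{proof}
The set $\{(\succsim,x,x')\mid x\succsim x'\}$ is closed. By Lemma \ref{L1}, a preference fails to rationalize $g$ exactly when $g(x)\cdot x'<1$ and $x'\succsim x$ for some $x,x'$. It fails to rationalize $f$ exactly when $p\cdot x'\le m$, $x'\ne f(p,m)$ and $x'\succsim f(p,m)$ for some $p,m,x'$. Each of these failures, like the failure of completeness or transitivity, is the projection of a locally closed set along a $\sigma$-compact factor. It is therefore an $F_\sigma$ set. The last assertion follows from Fact \ref{F2}.
\end{proof}

We next turn a scalar differential equation $y'=F(t,y)$ into a consumer with $n$ commodities. Call $F:\R^2\to\R$ {\bf admissible} if it is everywhere differentiable, the function $A_F=F_t+FF_y$ is continuous, and $|F|,|A_F|\le1/10$. Define
\[\Theta(x)=\Big(\log\frac{x_1}{x_2},\ \sum_{i=1}^n\log x_i\Big),\qquad g^F=\frac1n\big(\nabla\Theta_2-(F\circ\Theta)\nabla\Theta_1\big).\]
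Explicitly, $g^F_i(x)=k_i/(nx_i)$, where $k_1=1-F(\Theta(x))$, $k_2=1+F(\Theta(x))$, and $k_i=1$ for $i\ge3$. Thus $g^F\in\G$. The case $F=0$ is the Cobb--Douglas consumer.

\begin{lem}\label{L4}
Let $F$ be admissible and $g=g^F$.
\begin{enumerate}[i)]
\item If $x'\ne x$ and $g(x)\cdot x'\le1$, then $g(x+r(x'-x))\cdot(x'-x)<0$ for $0<r\le1$. In particular, $g$ satisfies the weak weak axiom.
\item (R1) and (R3) hold, and $g,f^g$ are everywhere differentiable. Both depend continuously on $F$ for compact convergence.
\item If $F$ is $\omega$-continuous and $\omega(r)=o(\sqrt r)$ as $r\to0$, then $g$ and $f^g$ are $\omega$-continuous.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v,v'$ be orthogonal to $g(x)$, and put $\xi_i=v_i/x_i$ and $\xi_i'=v_i'/x_i$. Then $\sum_i\xi_i=F(\Theta(x))(\xi_1-\xi_2)$, and differentiation gives
\begin{equation}\label{form}
n\,v'\cdot Dg(x)v=-\sum_ik_i\xi_i\xi_i'-A_F(\Theta(x))(\xi_1-\xi_2)(\xi_1'-\xi_2').
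\end{equation}
This form is symmetric and continuous in $x$. It is negative definite, since $k_i\ge9/10$ and $|A_F|\le1/10$. Thus the function $r\mapsto g(x+r(x'-x))\cdot(x'-x)$ has a negative derivative at each of its zeros. If it is nonpositive at $0$, it is negative afterwards. This proves i), which also shows that $g$ is injective.

Given $q\in\R^n_{++}$ and $|\nu|\le1/10$, put
\[x(q,\nu)=\frac1n\Big(\frac{1-\nu}{q_1},\frac{1+\nu}{q_2},\frac1{q_3},\dots,\frac1{q_n}\Big).\]
We have $g(x)=q$ if and only if $x=x(q,\nu)$ for a solution of $\nu=F(\Theta(x(q,\nu)))$. A solution exists by the intermediate value theorem, and it is unique by injectivity. By uniqueness and compactness, it is continuous in $(F,q)$. This proves (R1) and the continuous dependence.

Differentiating $g(x)\cdot x=1$ gives $x\cdot Dg(x)v=-g(x)\cdot v$ for all $v$. With (\ref{form}), this shows that $Dg(x)$ is invertible. Hence the continuous inverse $g^{-1}$ is differentiable, and so is $f=f^g$. Let $x=f(p,m)$, let $\Sigma$ be the Slutsky matrix there, and let $e\in\R^n$. Differentiating $g(f(p,m))=p/m$ in the direction $(e,x\cdot e)$ gives
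\[Dg(x)\Sigma e=\frac1m\big(e-(x\cdot e)g(x)\big).\]
It follows that $\Sigma e$ is orthogonal to $g(x)$, and that $v'\cdot Dg(x)\Sigma e=v'\cdot e/m$ for all $v'$ orthogonal to $g(x)$. By (\ref{form}), these conditions determine $\Sigma e$ continuously, and $\Sigma e=0$ exactly when $e$ is proportional to $g(x)$. Also $e'\cdot\Sigma e=m\,\Sigma e\cdot Dg(x)\Sigma e'$, which is symmetric and negative semi-definite. This proves ii).

In iii), only $f$ needs an argument. Let $q,q'$ range over a compact set. Let $\nu,\nu'$ be the corresponding solutions and $(t,y),(t',y')$ the corresponding values of $\Theta$. Put $\delta=\|q'-q\|$ and $\varepsilon=\nu'-\nu$. Since
\[t=\log\frac{q_2}{q_1}+\log\frac{1-\nu}{1+\nu},\qquad y=\log(1-\nu^2)-\sum_i\log(nq_i),\]
we have $|t'-t|\le3|\varepsilon|+O(\delta)$ and $y'-y=\nu(t'-t)+O(\delta+\varepsilon^2)$. By Peano's theorem, $\gamma'=F(\cdot,\gamma)$ has a solution on $\R$ with $\gamma(t)=y$. It satisfies $\gamma'(t)=\nu$ and $|\gamma''|=|A_F|\le1/10$. Thus $|\gamma(t')-y'|=O(\delta+\varepsilon^2)$, and for a constant $L$,
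\[|\varepsilon|\le|F(t',y')-F(t',\gamma(t'))|+|\gamma'(t')-\gamma'(t)|\le L\omega(\delta)+L\omega(\varepsilon^2)+\tfrac3{10}|\varepsilon|.\]
Now $\varepsilon\to0$ uniformly as $\delta\to0$, and $\omega(\varepsilon^2)=o(|\varepsilon|)$. Hence $|\varepsilon|\le2L\omega(\delta)$ for small $\delta$, which proves iii).
\end{proof}

The next lemma is the main tool. It realizes differential equations with wild singularities as consumers, and it describes all the utility functions of these consumers.

A {\bf pattern} $(S,a)$ consists of a compact set $S\subset[0,1]^2$ and a smooth function $a:\R^2\setminus S\to\R$ that vanishes outside $[0,1]^2$. No bound is imposed on $a$ near $S$. A {\bf first integral} of the pattern is a continuous $w:\R^2\to\R$ with two properties.
\begin{enumerate}
\item[(W1)] $w$ is constant along every solution curve of $ds/dt=a(t,s)$ in $\R^2\setminus S$.
\item[(W2)] If $s<s'$, then $w(t,s)\le w(t,s')$, with equality if and only if $\{t\}\times[s,s']\subset S$.
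\end{enumerate}
Patterns $(S_z,a_z)$ indexed by a compact metric space form a {\bf family} if the following hold.
\begin{enumerate}
\item[(P1)] There is a compact null set $K\subset[0,1]$ such that, for every $z$, we have $S_z\subset K\times\R$ and $a_z$ vanishes near each point of $(K\times\R)\setminus S_z$.
\item[(P2)] Either (a) $a_z=0$ for all $z$, and $S_z$ is nonempty and continuous in $z$ for the Hausdorff metric; or (b) $S_z=S$ is independent of $z$, and all derivatives of $a_z$ are continuous in $z$, uniformly on compact subsets of $\R^2\setminus S$.
\end{enumerate}

\begin{lem}\label{L5}
Let $\omega$ be a modulus that is not Osgood, and let $(S_z,a_z)$ be a family of patterns. There are $g_z\in\G$ and continuous surjections $\Pi_z:\R^2\to\R^2$ with the following properties.
\begin{enumerate}[i)]
\item $g_z$ satisfies (R1)--(R3), and $g_z$ and $f^{g_z}$ are continuous in $z$.
\item The formulas $u=W\circ\Theta$ and $w=W\circ\Pi_z$, with $W:\R^2\to\R$, give a bijection between the utility functions $u$ of $g_z$ and the first integrals $w$ of $(S_z,a_z)$.
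\item $\Pi_z(t,s)=(t,\rho_0s)$ for $t\notin(-2,3)$, where $\rho_0>0$ depends only on $\omega$.
\item If $a_z=0$, or if $(S_z,a_z)$ has a first integral, then $g_z$ satisfies (R4).
\end{enumerate}
\end{lem}

\begin{proof}
We compress the plane vertically near $S_z$, so strongly that the equation $s'=a_z$ becomes an admissible equation. The argument has six steps.

\stp{1}{A flat function.} Let $\omega_1(r)=r\log^2r$ on $(0,e^{-2}]$, with $\omega_1(0)=0$ and $\omega_1$ constant beyond $e^{-2}$. Replace $\omega$ by $\min\{\omega,\omega_1\}$. This is still a modulus that is not Osgood, and now $\omega(r)=o(\sqrt r)$. Also $r/\omega(r)\to0$ as $r\to0$, because this ratio is monotone and $1/\omega$ is integrable at $0$.

Let $\theta_0$ be the inverse of $r\mapsto\int_0^rd\xi/\omega(\xi)$. Then $\theta_0'=\omega(\theta_0)$, and $\theta_0(r)\le e^{-1/r}$ for small $r>0$. Take a smooth probability density $\eta$ supported in $[1/2,1]$, and put
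\[\theta(r)=\int\theta_0(\lambda r)\eta(\lambda)\,d\lambda=\frac1r\int\theta_0(\xi)\eta(\xi/r)\,d\xi\qquad(r>0).\]
The second expression gives $|\theta^{(k)}(r)|\le L_kr^{-k}\theta_0(r)$. So $\theta$, extended by zero, is smooth on $\R$. It is positive for $r>0$. By the first expression and Jensen's inequality,
\begin{equation}\label{theta}
0\le\theta'\le\omega(\theta).
\end{equation}

\stp{2}{The compression rate.} Let $U=(-2,3)^2$. Fix a smooth $\zeta:\R\to[0,1]$ with compact support in $(-2,3)$ and equal to $1$ on $[-1,2]$. Put $\varphi_0(t,s)=1-\zeta(t)\zeta(s)$. Since $K$ is nowhere dense, we can choose smooth functions $\varphi_j(t,s)=\alpha_j(t)\beta_j(s)$, $j\ge1$, with values in $[0,1]$ and compact supports in $U$, such that:
\begin{itemize}
\item $\alpha_j'=0$ on a neighborhood of $K$;
\item at each point of $U$, some $\varphi_j$ with arbitrarily small support is positive.
\end{itemize}
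Indeed, it suffices to let $\alpha_j$ rise and fall on closed rational intervals disjoint from $K$. Put
\[d_j(z)=\min\{1,\operatorname{dist}(\operatorname{supp}\varphi_j,S_z)\},\]
with $d_j=1$ if $S_z$ is empty. These functions are continuous, and $d_0=1$. In case (b), discard the indices with $d_j=0$. Then, in both cases, each derivative of $a_z$ is bounded on $\operatorname{supp}\varphi_j$, uniformly in $z$. Products of $a_z$ with functions supported there are extended by zero over $S_z$.

For $\lambda_j>0$, let
\[b_j=\theta(\lambda_j\varphi_j),\qquad e_j=\partial_tb_j+\partial_s(a_zb_j).\]
As $\lambda_j\to0$, the function $b_j$ tends to zero uniformly with all its derivatives. By (\ref{theta}), $\|\nabla b_j\|\le\lambda_j\|\nabla\varphi_j\|\omega(b_j)$. Since also $r/\omega(r)\to0$, we can fix $\lambda_j$ so small that, for all $z$,
\begin{equation}\label{small}
|e_j|\le2^{-j-1}\omega(b_j),\qquad\|b_j\|_{j+3},\ \|a_zb_j\|_{j+3},\ \|a_ze_j\|_{j+3}\le2^{-j-8}.
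\end{equation}
Here $\|\cdot\|_k$ is the largest supremum of a partial derivative of order at most $k$. As $a_zb_0=0$, we can choose $\lambda_0$ depending only on $\omega$.

We now suppress $z$, and put $\rho=\sum_jd_jb_j$. This function is smooth and nonnegative, it vanishes exactly on $S$, and it equals $\rho_0=\theta(\lambda_0)$ outside $U$. Define
\[Y(t,s)=\int_0^s\rho(t,\sigma)\,d\sigma,\qquad\Pi(t,s)=(t,Y(t,s)),\]
\[G=Y_t+\sum_jd_jab_j,\qquad A=G_t+\sum_jd_jae_j.\]
By (\ref{small}), these are smooth on $\R^2$ and continuous in $z$ for compact convergence. Moreover, $|G|,|A|\le7\cdot2^{-7}<1/10$, and $Y_t,G_t,G_{tt}$ are bounded uniformly in $z$. We have $G_s=\sum_jd_je_j$. Hence $G=Y_t+a\rho$ and $A=G_t+aG_s$ off $S$, and
\begin{equation}\label{Gs}
|G_s|\le\omega(\rho),\qquad G_s=0\text{ outside }U,
\end{equation}
because $d_j\omega(b_j)\le\omega(d_jb_j)\le\omega(\rho)$. By (P1) and the choice of $\varphi_j$, the $j$-th term of each of $Y_t$, $G$ and $A$ vanishes near each point of $K\times\R$. Therefore
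\begin{equation}\label{flat}
Y_t=G=G_t=A=0\quad\text{on }K\times\R.
\end{equation}
Assertion iii) is clear.

\stp{3}{The consumer.} The map $\Pi$ is proper and surjective, so it is a quotient map. It identifies $(t,s)$ and $(t,s')$, for $s<s'$, exactly when $\{t\}\times[s,s']\subset S$. It restricts to a diffeomorphism of $\R^2\setminus S$ onto $\R^2\setminus\Pi(S)$. By (\ref{flat}), there is a continuous $F$ with $F\circ\Pi=G$.

Off $\Pi(S)$, the function $F$ is smooth, and $\Pi$ transforms $s'=a$ into $y'=F$. There, with $F$ evaluated at $\Pi(t,s)$, we have $F_y=G_s/\rho$ and $F_t=G_t-F_yY_t$. So $F_t+FF_y=G_t+aG_s=A$. If $t_0\in K$, then (\ref{flat}) gives $|F(t,y)|\le L(t-t_0)^2$ for all $(t,y)$. So $F$ is differentiable on $K\times\R$, with zero derivative. Consequently $A_F\circ\Pi=A$ everywhere, and $F$ is admissible.

Let $y=Y(t,s)$ and $y'=Y(t,s')$ with $s<s'$. By (\ref{Gs}) and Jensen's inequality on $[-2,3]$,
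\[|F(t,y')-F(t,y)|\le\int_{-2}^3\omega\big(\rho(t,\sigma)1_{[s,s']}(\sigma)\big)\,d\sigma\le5\,\omega(y'-y).\]
It follows that
\[|F(t',y)-F(t,y)|\le5\,\omega(|Y(t',s)-Y(t,s)|)+|G(t',s)-G(t,s)|.\]
Thus $F$ is $\omega$-continuous, with constants independent of $z$. This equicontinuity and the identity $F_z\circ\Pi_z=G_z$ show that $F_z$ is continuous in $z$. Put $g=g^F$. Lemma \ref{L4} gives i).

\stp{4}{Utility functions give first integrals.} In logarithmic coordinates, $\Theta$ is a linear surjection. So we may identify $\Omega$ smoothly with $\R^2\times\R^{n-2}$, with $\Theta$ as the first projection. Let $u$ be a utility function of $g$. The field $g$ is orthogonal to the fibers of $\Theta$ and is smooth over the dense open set $\R^2\setminus\Pi(S)$. By Lemma \ref{L2}, $u$ is constant on the fibers over this set, and by continuity on all fibers. Thus $u=W\circ\Theta$ with $W$ continuous.

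Since $u$ increases along rays, $W$ is strictly increasing in $y$. A solution of $y'=F$ off $\Pi(S)$ lifts to a curve orthogonal to $g$, so $W$ is constant along it by Lemma \ref{L2}. Hence $W\circ\Pi$ is a first integral.

\stp{5}{First integrals give utility functions.} Let $w$ be a first integral. By (W2), $w=W\circ\Pi$, where $W$ is continuous and strictly increasing in $y$. Near any of its points, a level set of $W$ is therefore the graph of a continuous function $\gamma$. We claim that $\gamma$ solves $y'=F$, even at the singular points.

By (W1), $\gamma'=F(t,\gamma)$ on the open set $O=\{t\mid(t,\gamma(t))\notin\Pi(S)\}$. For $t\notin O$ we have $t\in K$ and $\gamma(t)\in Y(S)$. On $S$ we have $Y_s=\rho=0$ and, by (\ref{flat}), $Y_t=0$. So $Y(S)$ is null by Fact \ref{F5}. It follows that the interval $\gamma([t_1,t_2])$ has the same measure as $\gamma(O\cap[t_1,t_2])$, which is at most $(t_2-t_1)/10$. Thus $\gamma$ is Lipschitz. Since $K$ is null, $\gamma'=F(t,\gamma)$ almost everywhere, and hence everywhere. This proves the claim.

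Put $u=W\circ\Theta$. Let $c$ be an improving arc, let $r_0>0$, and let $\gamma$ describe the level set through $\Theta(c(r_0))$. The function $\Theta_2(c(r))-\gamma(\Theta_1(c(r)))$ vanishes at $r_0$, where its derivative is $ng(c)\cdot\dot c>0$. So $u(c(r))<u(c(r_0))$ for $r$ slightly below $r_0$. Hence $u\circ c$ attains its minimum only at $0$. By Lemmas \ref{L1} and \ref{L4}, $u$ is a utility function of $g$. This proves ii).

\stp{6}{The strong axiom.} If there is a first integral, (R4) follows from ii). Suppose that $a=0$, and define
\[\sigma(x)=\max\{s\mid Y(\Theta_1(x),s)=\Theta_2(x)\}.\]
Let $x'\ne x$ and $g(x)\cdot x'\le1$. Put $\gamma=Y(\cdot,\sigma(x))$ and $\tilde F(t,y)=\gamma'(t)$. Since now $G=Y_t$ and $A=Y_{tt}$, the function $\tilde F$ is admissible and $g^{\tilde F}(x)=g(x)$. The function $\psi=\Theta_2-\gamma\circ\Theta_1$ vanishes at $x$ and has gradient $ng^{\tilde F}$. By i) of Lemma \ref{L4}, $\psi(x')<0$. Hence $\sigma(x')<\sigma(x)$, and there is no revealed preference cycle.
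\end{proof}

\noindent{\bf Remark}. The utility functions in Lemma \ref{L5} are increasing by Lemma \ref{L1}. They are strictly quasi-concave because $f^g$ is single-valued and onto $\Omega$. The level curves of $W$ have slope at most $1/10$ in absolute value, so they extend over all $t$, and they are horizontal for $t\notin(-2,3)$. After an increasing transformation we may assume that $W(-2,y)=y$, and then $|W(t,y)-y|\le1/2$. Thus $e^{u(x)}\le e^{1/2}x_1\cdots x_n$, and $e^u$ extends continuously by zero to the boundary of $\R^n_+$.

\medskip
The last lemma supplies singular sets that a first integral can exploit if and only if a given compact set is uncountable. Let
\[D=\Big\{\sum_{k\ge1}\epsilon_k5^{-k}\ \Big|\ \epsilon_k\in\{0,1\}\Big\}\subset[0,1/4],\qquad E=2D\subset[0,1/2].\]
The sums $d+c$ with $d\in D$ and $c\in E$ are the numbers with base $5$ digits in $\{0,1,2,3\}$. So $D+E$ is a compact null subset of $[0,3/4]$, and the sum determines $d$ and $c$. Let $\phi:\R\to[0,1]$ be the Cantor function of $D$, that is, the continuous nondecreasing function with $\phi(\sum\epsilon_k5^{-k})=\sum\epsilon_k2^{-k}$. It is locally constant off $D$ and at most two-to-one on $D$. Let $\pi(s)$ be the point of $[0,1]$ nearest to $s$. For $C\in\mathscr K(E)$, define
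\[T_C=\big\{\big(d+c,\ \pi(2\phi(d)-2c)\big)\ \big|\ d\in D,\ c\in C\big\}.\]
This compact set is continuous in $C$, lies in $(D+E)\times[0,1]$, and meets each vertical line at most once.

\begin{lem}\label{L6}
\begin{enumerate}[i)]
\item If $C$ is countable, then $T_C$ meets each horizontal line other than $s=0$ and $s=1$ in a countable set.
\item Let $C$ be uncountable. Let $h\ge\tilde h$ be continuous strictly increasing functions on $\R$ that agree outside $(0,1)$. Then $(T_C,0)$ has a first integral $w$ such that $\tilde h\le w(t,\cdot)\le h$ for all $t$, $w(t,\cdot)=h$ for $t\le0$, and $w(t,\cdot)=\tilde h$ for $t\ge3/4$.
\end{enumerate}
\end{lem}

\begin{proof}
In i), each $c\in C$ contributes at most two points to the line.

For ii), take an atomless probability measure $\mu$ on $C$. For $(t,s)\in\R^2$, let $c^*(t,s)$ be the unique real solution $c$ of
\[\phi(t-c)-c=\pi(s)/2.\]
The left-hand side is strictly decreasing in $c$, so $c^*$ is continuous, and nonincreasing in $s$. The same is true of
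\[\Psi(t,s)=\mu\big((-\infty,c^*(t,s)]\big).\]
For $t\le0$ we have $c^*\le0$ and $\Psi=0$. For $t\ge3/4$ we have $c^*\ge1/2$ and $\Psi=1$.

Let $(t,s)\notin T_C$. Then $c^*\notin C$ or $t-c^*\notin D$, provided that $s\in[0,1]$. In the first case, $\Psi$ is constant near $(t,s)$. In the second, $\phi$ is constant near $t-c^*$, so $c^*(\cdot,s)$ and $\Psi(\cdot,s)$ are constant near $t$. Therefore
\[w(t,s)=(1-\Psi(t,s))h(s)+\Psi(t,s)\tilde h(s)\]
satisfies (W1); note that $w=h$ for $s\notin[0,1]$. If $s<s'$, then
\[w(t,s')\ge(1-\Psi(t,s))h(s')+\Psi(t,s)\tilde h(s')>w(t,s),\]
which is (W2).
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The closures of the $R_\alpha$ form an increasing chain. At each strict increase, some member of a countable base of $\Omega^2$ is met for the first time. So $\overline{R_\alpha}=\overline{R_{\alpha+1}}$ for some countable $\alpha$. Since $\overline{R_\alpha}\subset R_{\alpha+1}$, the relation $R_{\alpha+1}$ is closed and transitive, and the sequence is constant from there on.

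Let $\succsim$ rationalize $g$. By Lemma \ref{L1}, the weak weak axiom holds and $xIx'$ implies $x\succ x'$. By induction, every $R_\alpha$ is contained in $\succsim$. Hence every $(V_\alpha)$ holds.

Conversely, assume these axioms, and apply Fact \ref{F1} to $R_\infty$. If $xIx'$, then $xR_\infty x'$ holds and $x'R_\infty x$ does not. So $u(x)>u(x')$ for all $u\in\mathcal U$. By Lemma \ref{L1}, every $u\in\mathcal U$ is a utility function of $g$. This proves I), and also the first assertion of II).

If $g\in\G_1$, it follows that $R_\infty$ is complete. Conversely, let $R_\infty$ be complete, let $\succsim$ rationalize $g$, and let $x\succsim x'$. For $\lambda>1$ we have $\lambda x\succ x'$. So $x'R_\infty\lambda x$ fails, and therefore $\lambda xR_\infty x'$. Letting $\lambda\downarrow1$ gives $xR_\infty x'$. Thus $\succsim$ equals $R_\infty$. \qed

\subsection{Proof of Theorem \ref{T2}}
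By Lemmas \ref{L3} and \ref{L5} and Fact \ref{F3}, it suffices to construct a family $(S_C,0)$, $C\in\mathscr K(E)$, that has a first integral exactly when $C$ is uncountable. The set $S_C$ will contain a vertical segment, so that a whole interval of candidate indifference curves is pinched to a point. Copies of $T_C$ will accumulate on this segment and may allow the curves to avoid the pinch.

For $k\ge1$, put $t_k=1/2-2^{-k}$ and $\ell_k=1/2+2^{-k}$. Map $[0,1]^2$ onto $[t_k,t_{k+1}]\times[0,\ell_k]$ by increasing affine maps of the two coordinates, and let $T_C^k$ be the image of $T_C$. Let $S_C$ be the union of the segment $P=\{1/2\}\times[0,1/2]$, the sets $T_C^k$, and their mirror images in the line $t=1/2$. The rectangles converge to $P$. Hence $S_C$ is compact and continuous in $C$. The projection of $S_E$ to the $t$-axis is compact and null, so (P1) and (P2) hold. Every nondegenerate vertical segment in $S_C$ lies in $P$.

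Let $C$ be countable, and suppose that $w$ is a first integral. By Lemma \ref{L6}, all but countably many horizontal lines meet $S_C$ in a countable set. By Fact \ref{F6}, $w$ is constant on these lines, and by continuity it is independent of $t$. But (W2) makes $w(1/2,\cdot)$ constant on $[0,1/2]$ and $w(-1,\cdot)$ strictly increasing. This is a contradiction.

Let $C$ be uncountable. Define
\[h_\infty(s)=\min\{s,0\}+\max\{s-1/2,0\}.\]
Let $h_k(s)=2^{-k}s/\ell_k$ on $[0,\ell_k]$, and $h_k=h_\infty$ elsewhere. Each $h_k$ is continuous and strictly increasing. We have $h_k\ge h_{k+1}$, with equality outside $(0,\ell_k)$, and $h_k\to h_\infty$ uniformly. On the strip $[t_k,t_{k+1}]\times\R$, the rescaled Lemma \ref{L6} gives a function $w$ that passes from $h_k$ to $h_{k+1}$ and stays between them. Put $w(t,\cdot)=h_1$ for $t\le0$, $w(1/2,\cdot)=h_\infty$, and $w(t,s)=w(1-t,s)$ for $t>1/2$.

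The function $w$ is continuous and satisfies (W2). It satisfies (W1) off the line $t=1/2$ by construction. Near a point of this line outside $P$, we have $w(t,s)=h_\infty(s)$. So $w$ is a first integral. \qed

\subsection{Proof of Corollary \ref{C1}}
Take an analytic set $A\subset\Can$ that is not coanalytic, and the family of Theorem \ref{T2}. The set of $z$ for which all the axioms hold is coanalytic and contains $A$. So it contains some $z\notin A$, and $g_z$ is the required consumer.

For the last assertion, the weak weak axiom is clearly refutable, and it remains to see that the failure of $(V_\alpha)$ is an analytic condition. The set $\{(g,x,x')\mid xIx'\}$ is analytic, being the union over $k$ of projections of Borel subsets of $\G\times\Omega^2\times C^1([0,1],\Omega)^k$. Membership in a closure asserts the existence of a convergent sequence, and membership in a transitive hull asserts the existence of a finite chain. By Fact \ref{F2} and induction, $\{(g,x,x')\mid xR_\alpha x'\}$ is analytic for every countable $\alpha$. The claim follows by intersection and projection. \qed

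\subsection{Proof of Theorem \ref{T3}}
Apply Lemma \ref{L5} to the family $(T_C,0)$, $C\in\mathscr K(E)$. The function $w(t,s)=s$ is always a first integral, so all these consumers are regular and rationalizable.

If $C$ is countable, every first integral is independent of $t$, by Lemma \ref{L6}, Fact \ref{F6} and continuity. It is then a strictly increasing function of $s$, and the preference is unique.

If $C$ is uncountable, apply Lemma \ref{L6} with $h(s)=s$, and with $\tilde h(s)=s^2$ on $[0,1]$. The resulting first integral has $w(-1,1/2)\ne w(2,1/2)$, so it yields a second preference. The theorem now follows from Fact \ref{F3} and Lemma \ref{L3}. \qed

\subsection{Proof of Theorem \ref{T4}}
Call a pattern $(S,a)$ {\bf rigid} if $S$ meets each vertical line at most once and there are increasing homeomorphisms $\Phi_t$ of $\R$, $t\in\R$, such that:
\begin{itemize}
\item $\Phi_t(\sigma)$ is continuous in $(t,\sigma)$, equals $\sigma$ if $t\le0$ or $\sigma\notin(0,1)$, and is independent of $t$ for $t\ge1$;
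\item each {\bf leaf} $t\mapsto(t,\Phi_t(\sigma))$ meets $S$ in a countable set and solves $s'=a$ elsewhere.
\end{itemize}
We call $\Phi_1$ the {\bf holonomy}. By local uniqueness of solutions off $S$, the function $w(t,s)=\Phi_t^{-1}(s)$ is a first integral. By Fact \ref{F6}, every first integral is constant on leaves, and so is a strictly increasing function of $w$. Hence a rigid pattern gives a regular consumer in $\G_1$.

Let $\mathscr H$ be the set of smooth diffeomorphisms $H$ of $\R$ with $H\ge\id$ and $H=\id$ outside $[0,1]$. For $B\subset\Can$ and $H\in\mathscr H$, a {\bf $(B,H)$-switch} is a family $(S,a_z)_{z\in\Can}$ of rigid patterns, of type (b) in (P2), whose holonomy is $H$ for $z\in B$ and $\id$ for $z\notin B$. We take $K$ in (P1) to be the projection of $S$. Let $\mathscr B$ be the class of sets $B$ that have a $(B,H)$-switch for every $H\in\mathscr H$. We show that $\mathscr B$ contains all Borel sets.

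A switch can be copied into any rectangle $J\times J'\subset[0,1]^2$ by increasing affine changes of the two coordinates. This conjugates its holonomy by the vertical change. Finitely many copies over pairwise disjoint compact intervals $J$ can be combined, by taking the union of the singular sets and the sum of the slope functions. The result is a family of rigid patterns, and the holonomies are applied in order from left to right.

\stp{1}{Clopen sets belong to $\mathscr B$.} Take a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\Phi_t=(1-\chi(t))\id+\chi(t)H$ and $a(t,\cdot)=(\partial_t\Phi_t)\circ\Phi_t^{-1}$. For clopen $B$, take $S=\emptyset$ and $a_z=1_B(z)a$.

\stp{2}{$\mathscr B$ is closed under complements.} Reflect a rigid pattern in the line $t=1/2$, changing the sign of its slope. The result is rigid, with maps $\Phi_{1-t}\circ\Phi_1^{-1}$ and inverse holonomy. Place a $(\Can,H)$-switch over $[0,1/3]$ and a reflected $(B,H)$-switch over $[2/3,1]$. This is a $(\Can\setminus B,H)$-switch.

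\stp{3}{Splitting a holonomy.} Let $H\in\mathscr H$, $k\ge0$ and $N=2^k$. For $1\le i\le N$, put
\[J'_{k,i}=[(i-2)/N,\ i/N]\cap[0,1].\]
We claim that $H=H_{k,N}\circ\dots\circ H_{k,1}$, where $H_{k,i}\in\mathscr H$ is the identity outside $J'_{k,i}$.

For $0\le i<N$ put $\chi_i(s)=\chi(Ns-i+1)$, and put $\chi_N=0$. Define
\[L_i=(1-\chi_i)H^{-1}+\chi_i\,\id.\]
Since $H^{-1}\le\id$, we have
\[L_i'=(1-\chi_i)(H^{-1})'+\chi_i+\chi_i'\,(\id-H^{-1})>0.\]
So $L_i$ is a diffeomorphism. Moreover, $L_0=\id$, $L_N=H^{-1}$, and $L_i\le L_{i-1}$, with equality outside $J'_{k,i}$. The maps $H_{k,i}=L_i^{-1}\circ L_{i-1}$ prove the claim.

\stp{4}{$\mathscr B$ is closed under countable disjoint unions.} Let $B_0,B_1,\ldots\in\mathscr B$ be disjoint, with union $B$, and let $H\in\mathscr H$. For $k\ge0$ and $1\le i\le2^k$, the Cantor function $\phi$ takes the value $(2i-1)2^{-k-1}\in J'_{k,i}$ on a gap of $D$ of length at most $5^{-k}$. Choose a nondegenerate compact interval $J_{k,i}$ inside this open gap. These intervals are pairwise disjoint, and for fixed $k$ they are ordered by $i$. Put
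\[Q_{k,i}=J_{k,i}\times J'_{k,i},\qquad\Gamma=\{(d,\phi(d))\mid d\in D\}.\]
Every point of $Q_{k,i}$ is within $5^{-k}+2^{1-k}$ of $\Gamma$. Hence each point outside $\Gamma$ has a neighborhood that meets at most one rectangle.

Since $B_k\in\mathscr B$, we can put in $Q_{k,i}$ a copy of a switch whose holonomy is $H_{k,i}$ for $z\in B_k$ and $\id$ otherwise. Let $S$ be the union of $\Gamma$ and the singular sets of all these copies, and let $a_z$ be the sum of their slope functions. Then $S$ is compact, has null projection, and meets each vertical line at most once. The sum is locally finite off $\Gamma$, which gives smoothness and (P2). Condition (P1) is inherited from the copies over the intervals $J_{k,i}$. It holds over $D$ because each point of $(D\times\R)\setminus\Gamma$ has a neighborhood that meets no rectangle.

Fix $z$. Call $Q_{k,i}$ active if $z\in B_k$. Since the $B_k$ are disjoint, at most one generation $k$ is active. Let $\Phi_t^0$ be the maps obtained by combining only the finitely many active copies. By Step 3, $\Phi_1^0=H$ if $z\in B$, and $\Phi_1^0=\id$ otherwise. The maps $\Phi^{k,i}_t$ of an inactive copy are the identity at both ends of $J_{k,i}$, and they move points by at most $2^{1-k}$. Define
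\[\Phi_t=\begin{cases}\Phi_t^{k,i}\circ\Phi_t^0&\text{if $t\in J_{k,i}$ and $Q_{k,i}$ is inactive},\\ \Phi_t^0&\text{for all other }t.\end{cases}\]
Each $\Phi_t$ is an increasing homeomorphism. The function $\Phi_t(\sigma)$ is continuous in $(t,\sigma)$, as the uniform limit of the functions obtained by inserting finitely many generations.

Outside the intervals $J_{k,i}$, a leaf takes only finitely many heights, one for each interval between or beyond the active rectangles. A horizontal line meets $\Gamma$ at most twice. So the leaf meets $\Gamma$ in a finite set. It meets the singular set of each copy in a countable set, and hence meets $S$ in a countable set. Near any of its other points, it is horizontal or agrees with a leaf of a single copy, so it solves $s'=a_z$. Thus the pattern is rigid, and we have a $(B,H)$-switch.

\stp{5}{Conclusion.} By Fact \ref{F4}, every Borel set belongs to $\mathscr B$. Fix $H\in\mathscr H$ with $H(1/4)>1/2$, and choose $x^*,x^{**}$ with
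\[\Theta(x^*)=(-2,\rho_0/4),\qquad\Theta(x^{**})=(3,\rho_0/2).\]
For a Borel set $B$, apply Lemma \ref{L5} to a $(B,H)$-switch. We obtain a regular family in $\G_1$. By iii) of that lemma, the utility function associated with $w(t,s)=\Phi_t^{-1}(s)$ satisfies $u(x^*)=1/4$ and $u(x^{**})=\Phi_1^{-1}(1/2)$. The latter is below $1/4$ if $z\in B$, and equals $1/2$ otherwise. This proves the first assertion.

A Borel subset of $\G$ or $\F$ separating the two rankings would have every Borel $B\subset\Can$ as a continuous preimage, contrary to Fact \ref{F4}. A Borel recovery map would provide such a subset, namely the preimage of the closed set $\{\succsim\in\Pref\mid x^*\succsim x^{**}\}$. \qed

\subsection{Proof of Corollary \ref{C2}}
Fix a metric on $\Pref$, and let $\psi$ be the distance to the closed set $\{\succsim\mid x^{**}\succsim x^*\}$. This function is bounded and continuous. For any estimator, Fubini's theorem shows that
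\[X=\Big\{f\in\F\ \Big|\ \limsup_k\mathbb E\,\psi(T_k(f,\cdot))>0\Big\}\]
is Borel. If the estimator is consistent at a regular $g\in\G_1$, the expectations at $f^g$ converge to $\psi(\succsim^g)$. So $f^g\in X$ if and only if $x^*\succ^gx^{**}$. Consistency at all such $g$ would contradict Theorem \ref{T4}. \qed

\subsection{Proof of Proposition \ref{P1}}
As in Hosoya (2024a), we follow an indifference curve in the plane spanned by two vectors. Let $g\in\G_\omega$ and $x,x'\in\Omega$, and put $x_r=(1-r)x+rx'$. Choose $M$ with $|x_i'-x_i|\le M\min\{x_i,x_i'\}$ for all $i$. By the normalization of $g$, the right-hand side of
\[\dot\ell=-e^{\ell}g(e^\ell x_r)\cdot(x'-x),\qquad\ell(0)=0,\]
is bounded by $M$ in absolute value. So there is a solution on $[0,1]$. The arc $c(r)=e^{\ell(r)}x_r$ satisfies $g(c)\cdot\dot c=0$. By Lemma \ref{L2}, every rationalizing preference has $x\sim e^{\ell(1)}x'$. Hence $x\succsim x'$ if and only if $\ell(1)\ge0$, and there is at most one such preference.

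The set $\G_\omega$ is Borel, since an inequality with a given constant on a given compact set is a closed condition. The remaining assertions follow from Lemma \ref{L3} and Fact \ref{F2}. \qed

\section*{References}
\begin{description}
\item{[1]} Andretta, A., Marcone, A.: Ordinary differential equations and descriptive set theory: uniqueness and globality of solutions of Cauchy problems in one dimension. Fund. Math. 153, 157--190 (1997)

\item{[2]} Antonelli, G. B.: Sulla Teoria Matematica della Economia Politica. Pisa (1886)

\item{[3]} Auslander, J.: Generalized recurrence in dynamical systems. Contrib. Differential Equations 3, 65--74 (1964)

\item{[4]} Bonatti, C., Franks, J.: A H\"older continuous vector field tangent to many foliations. In: Modern Dynamical Systems and Applications. Cambridge University Press, Cambridge (2004). arXiv:math/0303291

\item{[5]} Chambers, C. P., Echenique, F., Lambert, N. S.: Recovering preferences from finite data. Econometrica 89, 1633--1664 (2021)

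\item{[6]} Debreu, G.: Representation of a preference ordering by a numerical function. In: Decision Processes, pp.159--165. Wiley, New York (1954)

\item{[7]} De Pascale, L., Pegon, P.: The quasi-convex Rockafellar theorem. arXiv:2610.20542 (2026)

\item{[8]} Dougherty, R., Kechris, A. S.: The complexity of antidifferentiation. Adv. Math. 88, 145--169 (1991)

\item{[9]} Hosoya, Y.: Recoverability revisited. J. Math. Econ. 90, 31--41 (2020)

\item{[10]} Hosoya, Y.: The relationship between consumer theories with and without utility maximization. arXiv:2404.10931 (2024a)

\item{[11]} Hosoya, Y.: Non-smooth integrability theory. Econ. Theory (2024b). arXiv:2203.04770

\item{[12]} Hurwicz, L., Richter, M. K.: Revealed preference without demand continuity assumptions. In: Preferences, Utility and Demand. Harcourt Brace Jovanovich, New York (1971)

\item{[13]} Hurwicz, L., Uzawa, H.: On the integrability of demand functions. In: Preferences, Utility and Demand, pp.114--148. Harcourt Brace Jovanovich, New York (1971)

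\item{[14]} Kechris, A. S.: Classical Descriptive Set Theory. Springer, New York (1995)

\item{[15]} Levin, V. L.: A continuous utility theorem for closed preorders on a metrizable $\sigma$-compact space. Dokl. Akad. Nauk SSSR 273, 800--804 (1983)

\item{[16]} Mas-Colell, A.: The recoverability of consumers' preferences from market demand behavior. Econometrica 45, 1409--1430 (1977)

\item{[17]} Mas-Colell, A.: On revealed preference analysis. Rev. Econ. Stud. 45, 121--131 (1978)

\item{[18]} Minguzzi, E.: Time functions as utilities. Commun. Math. Phys. 298, 855--868 (2010)

\item{[19]} Minguzzi, E.: Topological conditions for the representation of preorders by continuous utilities. Appl. Gen. Topol. 13 (2012). arXiv:1108.5123

\item{[20]} Nishimura, H., Ok, E. A., Quah, J. K.-H.: A comprehensive approach to revealed preference theory. Working paper, University of California, Riverside (2016). Revised version in Amer. Econ. Rev. 107, 1239--1263 (2017)

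\item{[21]} Reny, P. J.: A characterization of rationalizable consumer behavior. Econometrica 83, 175--192 (2015)

\item{[22]} Richter, M. K.: Revealed preference theory. Econometrica 34, 635--645 (1966)

\item{[23]} Ville, J.: Sur les conditions d'existence d'une oph\'elimit\'e totale et d'un indice du niveau des prix. Annales de l'Universit\'e de Lyon, Sec. A(3), 32--39 (1946)
\end{description}

\end{document}
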